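\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym, enumerate}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title[The frequency of extreme residues]{The frequency of extreme residues of Dedekind zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the $S_{d+1}$-fields ($d=2,3,4$) of discriminant about $X$ whose Dedekind zeta function has residue larger than $(e^\gamma\tau)^d$, or smaller than $\zeta(d+1)/(e^\gamma\tau)$. We obtain an asymptotic formula for $\tau$ up to $\log\log X+\log\log\log\log X-O(1)$, and an upper bound beyond this point. This sharpens a theorem of Cho and Kim, determines the best error term compatible with their exceptional set, and proves the analogue of the first Montgomery--Vaughan conjecture. The results are unconditional. They hold in every degree if the fields are ordered by the height of a defining polynomial.
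\end{abstract}

\maketitle

\section{Introduction}

The zeta function of the quadratic field of discriminant $D$ has residue $L(1,\chi_D)$ at $s=1$. Write $\log_j$ for the $j$-fold logarithm and $\gamma$ for Euler's constant. Under GRH, Littlewood \cite{Lit} proved that
$$
\frac{\zeta(2)}{(2+o(1))e^\gamma\log_2|D|}\leq L(1,\chi_D)\leq (2+o(1))e^\gamma\log_2|D|,
$$
and one expects that the factor $2$ can be removed. Montgomery and Vaughan \cite{MV} made three conjectures on how often extreme values occur. The first says that the proportion of $|D|\leq X$ with $L(1,\chi_D)\geq e^\gamma\log_2|D|$ lies between two functions of the form $\exp(-c\log X/\log_2X)$. The second says that at the level $e^\gamma(\log_2|D|+\log_3|D|)$ the proportion is a negative power of $X$. Granville and Soundararajan \cite{GS} proved the first conjecture. They estimated the logarithm of the proportion with $L(1,\chi_D)>e^\gamma\tau$ for $\tau\leq\log_2X+\log_4X-O(1)$, and the proportion itself for $\tau$ up to about $\log_2X-2\log_3X$.

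Now let $n=d+1\geq3$, and let $K$ be an $S_n$-field, that is, a field of degree $n$ whose normal closure has Galois group $S_n$. The residue of $\zeta_K(s)$ is $L(1,\rho)$, where $\rho$ is the standard representation of dimension $d$. Consider the inequalities
\begin{equation}\label{bounds}
\frac{\zeta(n)}{e^\gamma\tau}\leq L(1,\rho)\leq (e^\gamma\tau)^d .
\end{equation}
Under GRH and the strong Artin conjecture they hold with $\tau=(2+o(1))\log_2|D_K|$, and Cho and Kim \cite{CK} conjectured that $\tau=(1+o(1))\log_2|D_K|$ is admissible. Fix a signature, and let $\cL(X)$ be the set of isomorphism classes of $S_n$-fields of this signature with $X/2<|D_K|\leq X$. For $n=3,4,5$ we have $|\cL(X)|\asymp X$. In these degrees the main theorem of \cite{CK} gives \eqref{bounds} with $\tau=\log_2X+O(\sqrt{\log_2X})$, apart from
\begin{equation}\label{CKset}
O\left(X\exp\left(-c'\,\frac{\log X\log_3X}{\log_2X}\right)\right)
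\end{equation}
fields in $\cL(X)$, for some $c'>0$. For $n=5$ it assumes the strong Artin conjecture. Cho and Kim also gave lower bounds for the number of fields with extreme residues.

Since then, Lemke Oliver, Thorner and Zaman \cite{LOTZ} have found a substitute for the Artin conjecture in families. Lemke Oliver and Smith \cite{LOS} proved bounds of the same order as the GRH bounds outside $O_\varepsilon(X^\varepsilon)$ fields, with constants depending on $\varepsilon$, and Zaman and Zhao \cite{ZZ} showed for many Galois groups that these orders are attained. The zero-free half-planes announced in \cite{OAI, Liu} lead, by Littlewood's argument, to bounds for every field, but with a constant larger than $2$. We do not use them. The value distribution of $L(s,\rho)$ over cubic fields was studied by Mine \cite{Mine}.

Our first theorem improves both the error term and the exceptional set in \cite{CK}, and needs no hypothesis. Throughout, $X$ is large.

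\begin{Thm}\label{true bound}
Let $n=3,4$ or $5$. There is a constant $c>0$ such that, uniformly for $1/\log_2X\leq\varepsilon\leq1/2$, all but
$$
O\big(X^{1-c\,\varepsilon\log(1/\varepsilon)}\big)
$$
fields in $\cL(X)$ satisfy \eqref{bounds} with $\tau=(1+\varepsilon)\log_2X+\log_4X$.
\end{Thm}

With $\varepsilon=(\log_2X)^{-1/2}$ we get the inequalities of \cite{CK}, and the exponent in \eqref{CKset} gains a factor $\sqrt{\log_2X}$. With $\varepsilon=1/\log_2X$ we get an exceptional set of the size \eqref{CKset}, and the error $O(\sqrt{\log_2X})$ in $\tau$ becomes $\log_4X+1$.

For smaller $\tau$ we can count the exceptions asymptotically. Let $\Phi_X^+(\tau)$ and $\Phi_X^-(\tau)$ be the proportions of fields in $\cL(X)$ which violate the upper and the lower bound in \eqref{bounds}, respectively. Let $\Phi^\pm(\tau)$ be the corresponding probabilities for the random Euler product defined in Section \ref{Formula}. They do not depend on $X$. Put $b_+=d$, $b_-=1$, and
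\begin{gather*}
g_\pm(s)=\frac{d}{ds}\log\sum_{\pi\in S_n}e^{\pm s\operatorname{tr}\rho(\pi)},\\
A_\pm=\int_0^1\frac{g_\pm(s)}{b_\pm}\,\frac{ds}s+\int_1^\infty\left(\frac{g_\pm(s)}{b_\pm}-1\right)\frac{ds}s .
\end{gather*}

\begin{Thm}\label{main}
Let $n=3,4$ or $5$. There is a constant $B$ such that, uniformly for $1\leq\tau\leq\log_2X+\log_4X-B$,
\begin{equation}\label{ratio}
\Phi_X^\pm(\tau)=\Phi^\pm(\tau)\left(1+O\left(\frac{e^\tau}{\log X\log_3X}\right)\right).
\end{equation}
Moreover, for large $\tau$,
\begin{equation}\label{tail}
\Phi^\pm(\tau)=\exp\left(-\frac{b_\pm e^{\tau-A_\pm}}{\tau}\left(1+O\left(\frac1\tau\right)\right)\right).
\end{equation}
\end{Thm}

Thus the analogue of the first Montgomery--Vaughan conjecture holds, and the term $\log_4X$ in Theorem \ref{true bound} is the right one:

\begin{Cor}\label{sharp}
Let $n=3,4$ or $5$.
\begin{enumerate}
\item $\Phi_X^\pm(\log_2X)\sim\Phi^\pm(\log_2X)=\exp\big(-(b_\pm e^{-A_\pm}+o(1))\log X/\log_2X\big)$.
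\item Fix any $c'>0$. The least $\tau$ for which \eqref{bounds} has at most $X\exp(-c'\log X\log_3X/\log_2X)$ exceptions in $\cL(X)$ is
$$\log_2X+\log_4X+O_{c'}(1).$$
\end{enumerate}
\end{Cor}

For $n\geq6$ the size of $\cL(X)$ is unknown, but we can order by height instead. Let $\mathcal P(X)$ be the set of $f=T^n+a_1T^{n-1}+\cdots+a_n\in\Z[T]$ with $|a_i|\leq X^i$ and Galois group $S_n$. To $f$ we attach the field $K=\Q[T]/(f)$.

\begin{Thm}\label{height}
Let $n\geq3$ be arbitrary. For $\varepsilon$ and $\tau$ as in Theorem \ref{true bound}, the proportion of $f\in\mathcal P(X)$ for which \eqref{bounds} fails is $O(X^{-c\varepsilon\log(1/\varepsilon)})$, where $c=c(n)>0$. Theorem \ref{main} also holds for $\mathcal P(X)$ and its random Euler product, with the same $b_\pm$ and $A_\pm$.
\end{Thm}

We do not prove the conjecture of Cho and Kim, which allows no exceptions. Nor do we reach $\tau=\log_2X+\log_3X$, where \eqref{tail} predicts that the exceptional set saves a fixed power of $X$.

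The comparison with a random Euler product follows \cite{MV, GS}, the use of high moments of prime sums follows Lamzouri \cite{Lam} and \cite{CK}, and the passage from complex moments to the distribution is in the spirit of \cite{GS, LLR}. The strong Artin conjecture is avoided by quoting \cite{LOTZ}. The main difficulty is that the counting theorems used in \cite{CK} control a set of primes only when their product is a small power of $X$. With that input alone, our arguments would lose the factor $\log(1/\varepsilon)$ in Theorem \ref{true bound} and stop short of $\tau=\log_2X$ in Theorem \ref{main}. For quadratic fields, Granville and Soundararajan overcame this with the character sum estimate of Graham and Ringrose \cite{GR}. Proposition \ref{independence} is a non-abelian counterpart of that estimate. Its proof uses the $q$-analogue of van der Corput's method \cite{HB, GR}, which has been applied to trace functions of one variable in \cite{WX}; see also \cite{FKM} for their Gowers norms.

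\section{Counting number fields with many local conditions}\label{Counting}

From now on $c$ and $C$ denote positive constants which may change from line to line. They and all implied constants depend only on $n$. We write $\omega(m)$ for the number of prime factors of $m$.

A \emph{type} is a nonempty multiset of positive integers with sum at most $n$. The type of a commutative $\F_p$-algebra of dimension $n$ is the multiset of the degrees of its residue fields. Its sum is $n$ exactly when the algebra is \'etale. Let $\ft_p=\ft_p(K)$ be the type of $\mathcal O_K/p\mathcal O_K$. Let $\lambda(\fs)$ be the proportion of elements of $S_n$ with cycle type $\fs$.

For the family $\cL(X)$, give each \'etale $\Q_p$-algebra $A$ of degree $n$ a probability proportional to $|\mathrm{Disc}\,A|_p/|\mathrm{Aut}\,A|$. For the family $\mathcal P(X)$, let $A=\Q_p[T]/(f)$, where the monic polynomial $f\in\Z_p[T]$ of degree $n$ is chosen by Haar measure. In either case let $\lambda_p(\fs)$ be the probability that the multiset of residue degrees of $A$ is $\fs$. Then
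\begin{equation}\label{local law}
\lambda_p(\fs)=\lambda(\fs)+O(1/p),\qquad\text{and}\qquad \lambda_p(\fs)\gg1\ \text{ if }\lambda(\fs)>0 .
\end{equation}
We write $\PP_X$ and $\E_X$ for proportion and average over $\cL(X)$ (with $n\leq5$) or over $\mathcal P(X)$. We write $\PP$ and $\E$ for probability and expectation in the \emph{model}, in which the $\ft_p$ are independent random types with laws $\lambda_p$.

\begin{Prop}\label{independence}
For either family there is a constant $\theta>0$ with the following property. Let $r\geq1$ be an integer, and let $m\leq X^{\theta r}$ be squarefree with no prime factor above $X^\theta$. Then for any types $\fs_p$,
$$
\Big|\PP_X\big(\ft_p=\fs_p\text{ for all }p\mid m\big)-\prod_{p\mid m}\lambda_p(\fs_p)\Big|\leq C^{\omega(m)+1}X^{-\theta/2^r}.
$$
\end{Prop}

Here $C$ does not depend on $r$. Summing over the types, we see that any complex function $F$ of $(\ft_p)_{p\mid m}$ satisfies
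\begin{equation}\label{transfer}
|\E_XF-\E F|\leq C^{\omega(m)+1}X^{-\theta/2^r}\max|F| .
\end{equation}

\subsection{Complete sums}\label{complete}
Let $N\geq2$, and let $R$ be a commutative algebra over $\Z[v_1,\dots,v_N]$ which is free of rank $n$ and has nonconstant discriminant $\Delta$. Let $R(v)$ be its specialization at $v\in\Z^N$. The type $\ft_p(v)$ of $R(v)/pR(v)$ depends only on $v\bmod p$. We assume that for every type $\fs$,
\begin{equation}\label{density}
\#\{v\in\F_p^N:\ft_p(v)=\fs\}=(\lambda(\fs)+O(1/p))\,p^N .
\end{equation}
In this subsection and the next, constants may depend on $R$, which will later be determined by $n$.

For a real function $\psi$ on a finite abelian group, the Gowers norm is defined by
$$
\|\psi\|_{U^r}^{2^r}=\operatorname*{avg}_{v,h_1,\dots,h_r}\ \prod_{\alpha\in\{0,1\}^r}\psi(v_\alpha),\qquad v_\alpha=v+\alpha_1h_1+\cdots+\alpha_rh_r .
$$

\begin{Lem}\label{Gowers}
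Let $\psi_p$ be the indicator function of $\{v\in\F_p^N:\ft_p(v)=\fs\}$ minus its mean. Then $\|\psi_p\|_{U^r}\leq Cp^{-1/2^{r+1}}$ for all $p$ and all $r\geq1$.
\end{Lem}

\begin{proof}
Since $|\psi_p|\leq1$, we may assume that $p$ is large. Over $\{\Delta\neq0\}$, the orderings of the $n$ geometric points of $\operatorname{Spec}R(v)$ form an \'etale $S_n$-cover $\mathcal Y$. By \eqref{density} for the totally split type, $\#\mathcal Y(\F_p)=p^N+O(p^{N-1})$ for all $p$. So $\mathcal Y_{\overline\Q}$ is irreducible by the Lang--Weil estimate. By Bertini's theorem \cite[\S6]{Jou}, the inverse image of the generic line is geometrically irreducible. This property is constructible. Hence there is a nonzero integer polynomial $\Pi(v,a)$ such that, if $v,a\in\F_p^N$ and $\Pi(v,a)\neq0$, then the pullback of $\mathcal Y$ along $s\mapsto v+sa$ gives an extension of $\overline\F_p(s)$ with Galois group $S_n$.

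The resultant in $s$ of $\Delta(v+sa)$ and $\Delta(v'+sa)$ is a nonzero integer polynomial in $(v,v',a)$, as one sees by taking $v'=v+s_0a$ with $s_0$ generic. Call $(v,h_1,\dots,h_r,a)$ \emph{good} if $\Pi(v_\alpha,a)\neq0$ for all $\alpha$, and the $2^r$ polynomials $\Delta(v_\alpha+sa)\in\F_p[s]$ are nonzero and pairwise coprime. For $\alpha\neq\alpha'$ the triple $(v_\alpha,v_{\alpha'},a)$ is uniformly distributed. So the proportion of tuples which are not good is $O(4^r/p)$.

Fix a good tuple, and let $E_\alpha/\overline\F_p(s)$ be the extension attached to the line $v_\alpha+sa$. The intersection of one $E_\alpha$ with the compositum of the others is unramified at all finite places. It is tame at infinity because $p>n$, so it is trivial by the Riemann--Hurwitz formula. Thus the compositum of all the $E_\alpha$ has Galois group $S_n^{2^r}$. If the $\chi_\alpha$ are nontrivial irreducible characters of $S_n$, their external product is a nontrivial irreducible character of this group. It is tame, and ramified at no more than $2^r\deg\Delta$ finite points. Write $\chi(v)$ for the value of $\chi$ at the Frobenius class of $v$ if $\Delta(v)\neq0$, and put $\chi(v)=0$ otherwise. Weil's Riemann hypothesis for Artin $L$-functions over $\F_p(s)$ gives
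\begin{equation}\label{Weil}
\Big|\sum_{s\in\F_p}\prod_\alpha\chi_\alpha(v_\alpha+sa)\Big|\leq2^r(\deg\Delta)\sqrt p\,\prod_\alpha\dim\chi_\alpha .
\end{equation}

Let $\psi'(v)=\one_{\ft_p(v)=\fs}-\lambda(\fs)$ if $\Delta(v)\neq0$, and $\psi'(v)=0$ otherwise. Then $\psi'$ is a linear combination of the nontrivial $\chi$ with bounded coefficients. By \eqref{density}, the mean of $|\psi_p-\psi'|$ is $O(1/p)$. So replacing $\psi_p$ by $\psi'$ changes $\|\psi_p\|_{U^r}^{2^r}$ by $O(2^r/p)$. Now replace $v$ by $v+sa$ in the definition of the norm, average over $s$ and $a$, and apply \eqref{Weil} to the good tuples. We get $\|\psi_p\|_{U^r}^{2^r}\leq C^{2^r}p^{-1/2}$.
\end{proof}

\subsection{Differencing}
Let $Q\geq2$, and let $|\cdot|$ be the maximum norm. We call a probability measure $\nu$ on $\Z^N$ \emph{$Q$-flat} if
$$
\sum_v|\nu(v+a)-\nu(v)|\leq|a|\,Q^{-8}\qquad\text{for all }a\in\Z^N .
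$$
Write $\nu(F)=\sum_v\nu(v)F(v)$, and write $\langle F\rangle$ for the mean of a periodic function $F$. If $|F|\leq1$ and $F$ is periodic modulo $q$, then averaging over shifts gives
\begin{equation}\label{periodic}
|\nu(F)-\langle F\rangle|\leq qQ^{-8}.
\end{equation}

\begin{Lem}\label{vdC}
Let $\nu$ be $Q$-flat, and let $\phi:\Z^N\to[0,1]$ be periodic modulo $q\leq Q$. Let $m\leq Q^r$ be squarefree and prime to $q$, with no prime factor above $Q$. Then $F(v)=\phi(v)\prod_{p\mid m}\one_{\ft_p(v)=\fs_p}$ satisfies
$$
|\nu(F)-\langle F\rangle|\leq C^{\omega(m)+1}Q^{-1/2^{r+1}} .
$$
\end{Lem}

\begin{proof}
Write each indicator as its mean plus $\psi_p$, and expand. It is enough to prove the estimate for $F'=\phi\prod_{p\mid m'}\psi_p$ with $m'\mid m$. If $m'\leq Q$, it follows from \eqref{periodic}.

Let $m'>Q$, so that $\langle F'\rangle=0$. Collect the prime factors of $m'$ into blocks, closing a block as soon as its product exceeds $Q$. This gives $m'=m_0m_1\cdots m_{l-1}$ with $m_0>Q$, all $m_j\leq Q^2$, and $1\leq l\leq\min(r,\omega(m))$. Put $F_j=\prod_{p\mid m_j}\psi_p$ for $j<l$, and put $m_l=q$, $F_l=\phi$. Let $h_1,\dots,h_l$ run independently over $\{1,\dots,m_0\}^N$. By flatness,
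$$
\nu(F')=\sum_v\nu(v)\operatorname*{avg}_{h_1,\dots,h_l}\ \prod_{j=0}^lF_j(v+m_1h_1+\cdots+m_lh_l)+O(lQ^{-4}).
$$
Fix $v$. For $j\geq1$ the $j$-th factor is bounded by $1$ and does not depend on $h_j$. We apply the Cauchy--Schwarz inequality $l$ times, at the $j$-th step removing $F_j$ and duplicating $h_j$. This bounds the $2^l$-th power of the inner average by
$$
\operatorname*{avg}_{h_j^{(0)},\,h_j^{(1)}}\ \prod_{\alpha\in\{0,1\}^l}F_0\big(v+m_1h_1^{(\alpha_1)}+\cdots+m_lh_l^{(\alpha_l)}\big).
$$
Since $m_1,\dots,m_l$ are prime to $m_0$, this equals $\|F_0\|_{U^l}^{2^l}$, taken on $(\Z/m_0\Z)^N$. By the Chinese remainder theorem and Lemma \ref{Gowers},
$$
\|F_0\|_{U^l}=\prod_{p\mid m_0}\|\psi_p\|_{U^l}\leq C^{\omega(m)}Q^{-1/2^{r+1}} .
$$
The lemma follows.
\end{proof}

\subsection{Fields ordered by discriminant}
Let $n=3,4,5$ and, correspondingly, $N=4,12,40$. Identify $\Z^N$ with the lattice of binary cubic forms, of pairs of ternary quadratic forms, or of quadruples of alternating forms in five variables. Let $G$ be $GL_2$, $GL_2\times SL_3$ or $GL_4\times SL_5$. We use the following facts, for which see \cite{DH, BST} if $n=3$, \cite{HCL3, B4} if $n=4$, and \cite{HCL4, B5} if $n=5$.

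\begin{enumerate}[(a)]
\item There is an algebra $R$ over $\Z[v_1,\dots,v_N]$, free of rank $n$, whose discriminant $\Delta$ is homogeneous of degree $N$. The ring $R(v)$ depends only on the $G(\Z)$-orbit of $v$. We call $v$ \emph{generic} if $R(v)\otimes\Q$ is an $S_n$-field. The ring of integers of each $S_n$-field comes from exactly one orbit.
\item The set $\cW_p$ of those $v$ for which $R(v)$ is not maximal at $p$ is defined modulo $p^2$. Its density $\delta_p<1$ is $O(p^{-2})$. On its complement, $\ft_p(v)$ has the law $\lambda_p$. In particular \eqref{density} holds.
\item The number of generic orbits in $\cW_p$ with $|\Delta|\leq X$ is $O(X/p^2)$, uniformly in $p$.
\item Let $\mathcal F$ be a fundamental domain for $G(\Z)\backslash G(\R)$ inside a Siegel set. Fix $v_0\in\R^N$ of the given signature, and put $w(v)=\#\{g\in\mathcal F:gv_0=v\}$. Then $w$ is bounded and supported on this signature. Its sum over each generic orbit of this signature is the same positive integer $n_0$.
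\item With $\mathfrak c=\prod_p(1-\delta_p)$, we have
$$
n_0|\cL(X)|=\mathfrak c\int_{X/2<|\Delta(v)|\leq X}w(v)\,dv+O(X^{1-c}),
$$
and the integral is a positive constant times $X$. The error term is from \cite{BBP} for $n=3,4$ and from \cite{ST} for $n=5$.
\end{enumerate}
We take $\mathcal F$ semialgebraic. This is possible since a Siegel set meets only finitely many of its translates, so that we can keep the lexicographically first point of each orbit in it.

\begin{proof}[Proof of Proposition \ref{independence} for $\cL(X)$]
First we construct a flat measure. Put $\eta=1/(4N)$ and $H=X^{(1+\eta)/N}$. Let $w_X$ be the restriction of $w$ to the region $X/2<|\Delta(v)|\leq X$, $|v|\leq H$. On the Siegel set the torus coordinates satisfy $s_i\gg1$, and Haar measure has the factor $\prod s_i^{-c_i}d^\times s_i$ with all $c_i>0$. Also $|gv_0|\ll|\Delta(gv_0)|^{1/N}(\max s_i)^C$, and $|\Delta|^{-1}dv$ pulls back to a Haar measure. So the condition $|v|\leq H$ removes only $O(X^{1-c})$ from the integral in (e).

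The level sets of $w_X$ are semialgebraic of bounded complexity. By Davenport's lemma (see \cite[\S2.3]{B5}), the sum $\Sigma=\sum_{v\in\Z^N}w_X(v)$ equals $\int w_X+O(H^{N-1})$. Moreover $w_X$ changes value $O(1)$ times on each line parallel to an axis, so
$$
\sum_v|w_X(v+a)-w_X(v)|\ll|a|H^{N-1}\leq|a|X^{1-3\eta}.
$$
If $\Delta(v)\neq0$ and $v$ is not generic, then the Galois group of $R(v)\otimes\Q$ is a proper subgroup of $S_n$, and so it misses a conjugacy class. Hence there is a type $\fs$ with $\lambda(\fs)>0$ and $\ft_p(v)\neq\fs$ for all $p$. By \eqref{density} and the large sieve in $\Z^N$, as in \cite{Gal}, the number of such $v$ with $|v|\leq H$ is $O(H^{N-1/2}\log H)=O(X^{1-\eta})$.

Let $\nu=w_X/\Sigma$ and $Q=X^{8\theta}$, with $\theta>0$ small. We have shown that $\nu$ is $Q$-flat, that the non-generic points have mass $O(1/Q)$, and that
\begin{equation}\label{mass}
n_0|\cL(X)|=\mathfrak c\,\Sigma\,(1+O(1/Q)).
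\end{equation}

Next we sieve for maximality. Put $E=Q^{1/2^{r+2}}$, so that $E^{-1/2}=X^{-\theta/2^r}$. We may assume $E\geq2$, since otherwise there is nothing to prove. For squarefree $k$, the set $\cW_k=\bigcap_{p\mid k}\cW_p$ has density $O(k^{-3/2})$. Let $I$ be the indicator of the generic $v$ with $R(v)$ maximal. Let $I'$ be the indicator of the $v$ which lie in no $\cW_p$ with $p\leq E$. By (c) and (d), $\nu(|I-I'|)\ll1/E$. Furthermore,
$$
\Big|I'-\sum_{k\leq E}\mu(k)\one_{\cW_k}\Big|\leq\sum_{E<k\leq E^2}\mu(k)^2\one_{\cW_k}.
$$
Indeed, the left side vanishes if $I'(v)=1$. If $v\in\cW_p$ with $p\leq E$, then the terms $k$ and $kp$ (with $p\nmid k$) cancel unless $k\leq E<kp$. By \eqref{periodic}, the right side has $\nu$-average $O(E^{-1/2})$.

Let $F=\prod_{p\mid m}\one_{\ft_p(v)=\fs_p}$. For each $k\leq E$ we apply Lemma \ref{vdC} to $\one_{\cW_k}F$, with $q=k^2$ and with the conditions at the primes dividing $k$ absorbed in $\phi$. Each application has error at most $C^{\omega(m)+1}E^{-2}$. Completing the sum over $k$ and using (b), we obtain
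\begin{equation}\label{sieved}
\begin{aligned}
\nu(IF)&=\sum_{k\geq1}\mu(k)\langle\one_{\cW_k}F\rangle+O(C^{\omega(m)}E^{-1/2})\\
&=\mathfrak c\prod_{p\mid m}\lambda_p(\fs_p)+O(C^{\omega(m)}E^{-1/2}).
\end{aligned}
\end{equation}

Finally, for $K\in\cL(X)$ let $w_K$ be the sum of $w_X$ over the orbit of $\mathcal O_K$. Then $0\leq w_K\leq n_0$, and $\Sigma\,\nu(IF)$ is the sum of $w_K$ over the fields with $\ft_p(K)=\fs_p$ for all $p\mid m$. Comparing \eqref{mass} with the case $m=1$ of \eqref{sieved}, we find $\sum_K(n_0-w_K)\ll XE^{-1/2}$. The terms of this sum are nonnegative, so in \eqref{sieved} we may replace every $w_K$ by $n_0$. With \eqref{mass}, this proves the proposition.
\end{proof}

\subsection{Fields ordered by height}

\begin{proof}[Proof of Proposition \ref{independence} for $\mathcal P(X)$]
Take $N=n$ and $R(f)=\Z[T]/(f)$. In this case \eqref{density} is classical. The uniform measure $\nu$ on the box $|a_i|\leq X^i$ is $Q$-flat with $Q=X^{1/10}$. By the large sieve, the complement of $\mathcal P(X)$ has mass $O(X^{-1/2}\log X)$. Put $E=Q^{1/2^{r+2}}$ again, and let $k(f)$ be the largest divisor of $\Delta(f)$ composed of primes dividing $m$.

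If $p^j\,\|\,\Delta(f)$, then by Hensel's lemma $f\bmod p^{2j+1}$ determines the algebra $\Q_p[T]/(f)$. For $k\leq E$, consider the event that $k(f)=k$ and that this algebra has residue degrees $\fs_p$ for all $p\mid m$. Either it is empty, or its indicator has the form in Lemma \ref{vdC}, with $q=k^3$ and with $m/(m,k)$ in place of $m$. So the $\nu$-measure and the Haar measure of the union of these events differ by at most $C^{\omega(m)+1}E^{-1}$.

If $k(f)>E$, then $\Delta(f)$ has a divisor $k\mid m^\infty$ with $E<k\leq EQ$. As a polynomial in $a_n$, the discriminant has degree $n-1$ and leading coefficient $\pm n^n$. Hence the condition $k\mid\Delta(f)$ has density at most $C^{\omega(m)}k^{-1/n}$. Also
$$
\sum_{k\mid m^\infty,\ k>E}k^{-1/n}\leq E^{-1/(2n)}\prod_{p\mid m}\big(1-p^{-1/(2n)}\big)^{-1}\leq C^{\omega(m)}E^{-1/(2n)}.
$$
By \eqref{periodic}, the event $k(f)>E$ therefore has mass $O(C^{\omega(m)}E^{-1/(2n)})$ for both measures. This gives the proposition with $\theta=1/(80n)$.
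\end{proof}

The rest of the paper treats both families together, and so it proves Theorem \ref{height} along with Theorems \ref{true bound} and \ref{main}.

\section{Formula for $L(1,\rho)$ outside a thin set}\label{Formula}

The Euler factor of $L(1,\rho)$ at $p$ is
$$
L_p=(1-p^{-1})\prod_{j\in\ft_p}(1-p^{-j})^{-1}.
$$
It is largest for $\ft_p=\{1,\dots,1\}$ with $n$ entries, and smallest for $\ft_p=\{n\}$. We fix one of the two signs, and drop it from $b_\pm$, $g_\pm$, $A_\pm$, $\Phi^\pm$ and $\Phi_X^\pm$. Put
$$
Y_p=\pm\log L_p,\qquad S(y,z)=\sum_{y<p\leq z}Y_p,\qquad \xi(\fs)=\pm\big(\#\{j\in\fs:j=1\}-1\big),
$$
and let $M_p$ be the maximum of $Y_p$ over all types. We have $\max\xi=b$ and $\sum_\fs\lambda(\fs)\xi(\fs)=0$. So by \eqref{local law},
\begin{equation}\label{Yp}
Y_p=\frac{\xi(\ft_p)}p+O(p^{-2}),\qquad \E Y_p\ll p^{-2},\qquad \PP(Y_p=M_p)\gg1 .
\end{equation}
In the model, $\prod_pL_p$ converges almost surely. This is the random Euler product of Theorem \ref{main}. Let $S$ stand for $\sum_pY_p$ in the model, and for $\pm\log L(1,\rho)$ in the family. Put $u(\tau)=d(\gamma+\log\tau)$ for the plus sign, and $u(\tau)=\gamma+\log\tau-\log\zeta(n)$ for the minus sign. Then
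$$
\Phi_X(\tau)=\PP_X(S>u(\tau)),\qquad\Phi(\tau)=\PP(S>u(\tau)).
$$
Mertens' formula, with the error term from the prime number theorem, gives
\begin{equation}\label{Mertens}
\sum_{p\leq y}M_p=u(\log y)+O\big((\log y)^{-2}\big).
\end{equation}

\begin{Lem}\label{moments}
Let $2\leq y<z$, let $s$ be real, and let $j\geq1$ be an integer. Then
$$
\E e^{sS(y,z)}\leq\exp\left(\frac{C(s^2+|s|)}{y\log y}\right),\qquad \E S(y,z)^{2j}\leq\left(\frac{Cj}{y\log y}\right)^j.
$$
If also $z\leq\min(y^{20},X^\theta)$ and $z^{2j}\leq X^{\theta r}$ for an integer $r\geq1$, then
$$
\E_XS(y,z)^{2j}\leq\left(\frac{Cj}{y\log y}\right)^j+C^jX^{-\theta/2^r}.
$$
\end{Lem}

\begin{proof}
The first bound follows from \eqref{Yp}, Hoeffding's lemma and $\sum_{p>y}p^{-2}\ll1/(y\log y)$. For the second, use $t^{2j}\leq(2j/s)^{2j}(e^{st}+e^{-st})$ with $s=\sqrt{jy\log y}$. For the third, expand the power and apply \eqref{transfer} to each product $Y_{p_1}\cdots Y_{p_{2j}}$. The total error is at most $C^jX^{-\theta/2^r}(\sum_{y<p\leq z}1/p)^{2j}$, and the last sum is bounded.
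\end{proof}

From now on $x=(\log X)^{20}$.

\begin{Prop}\label{short}
Outside a subset of the family of proportion $O(X^{-c})$,
\begin{equation}\label{short sum}
S=S(1,x)+O\big((\log X)^{-5}\big).
\end{equation}
\end{Prop}

\begin{proof}
We use the following case of \cite[Theorem 1.1]{LOTZ}. For each $\delta>0$, all but $O_\delta(T^\delta)$ Galois $S_n$-extensions $\widehat K/\Q$ with $|D_{\widehat K}|\leq T$ satisfy
$$
\sum_{p\leq z}\operatorname{tr}\rho(\mathrm{Frob}_p)\ll_\delta z\exp(-c_\delta\sqrt{\log z})\qquad\text{for all }z\geq(\log|D_{\widehat K}|)^{81\,n!/\delta},
$$
where $c_\delta>0$. Our normal closures have discriminant $X^{O(1)}$, so for a suitable $\delta$ this excludes $O(X^{1/2})$ fields $K$. That is a proportion $O(X^{-1/2})$ of $\cL(X)$. The same holds for $\mathcal P(X)$. Indeed $|\mathcal P(X)|\asymp X^{n(n+1)/2}$, the roots of its members have modulus at most $2X$, and a field of degree $n$ contains $O(X^n)$ integers with all conjugates this small, since any two of them differ by at least $1$ in some embedding.

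For the remaining fields, partial summation shows that $\sum_pY_p$ converges, and that $S(z,\infty)\ll\exp(-c\sqrt{\log X})$ for $z\geq X^{\theta/8}$. (The $O(\log X)$ ramified primes are negligible here.) By Abel's theorem the sum is $S$.

Now let $y=x^{2^i}\leq X^{\theta/8}$ with $i\geq0$. Take $j=\lfloor\theta\log X/(4\log y)\rfloor$, so that $X^{\theta/8}\leq y^j\leq X^{\theta/4}$. By Lemma \ref{moments} with $r=1$,
\begin{align*}
\PP_X\big(|S(y,y^2)|>y^{-1/4}\big)&\leq(Cjy^{-1/2})^j+(Cy^{1/2})^jX^{-\theta/2}\\
&\leq y^{-j/4}+y^jX^{-\theta/2}\leq2X^{-\theta/32}.
\end{align*}
There are $O(\log_2X)$ such $y$, the intervals $(y,y^2]$ cover $(x,X^{\theta/8}]$, and the sum of the numbers $y^{-1/4}$ is $O((\log X)^{-5})$.
\end{proof}

\section{Extreme residue values}

Put $Z=\log X\log_3X$, so that $\log Z=\log_2X+\log_4X$.

\subsection{Upper and lower bounds with few exceptions}
We prove Theorem \ref{true bound}. Since $\Phi_X$ is non-increasing, we may assume that $\varepsilon$ is less than a small constant. Put $h=\varepsilon\log_2X\geq1$, so that $\tau=\log Z+h\leq2\log_2X$. Take $y=Ze^{h/2}$. Then $y<x\leq y^{20}$ and $\log y=\tau-h/2$. If a field satisfies \eqref{short sum} and $S>u(\tau)$, then by \eqref{Mertens},
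$$
S(y,x)\geq u(\tau)-u(\tau-h/2)-O(\tau^{-2})\geq\frac h{2\tau}-O(\tau^{-2})\geq\frac\varepsilon5 .
$$
We apply Lemma \ref{moments} with
$$
r=\left\lfloor\tfrac12\log(1/\varepsilon)\right\rfloor,\qquad j=\left\lfloor\frac{c_0\,r\log X}{\log_2X}\right\rfloor,
$$
where $c_0\leq\theta/40$ is a small constant. Then $x^{2j}\leq X^{\theta r}$ and $2^r\leq\varepsilon^{-1/2}$. Hence
$$
\Phi_X(\tau)\leq\left(\frac{Cj}{\varepsilon^2y\log y}\right)^j+\left(\frac C{\varepsilon^2}\right)^jX^{-\theta\sqrt\varepsilon}+O(X^{-c}).
$$

Since $r\leq\log_3X$, we have $j\leq c_0Z/\log_2X$. On the other hand $\varepsilon^2y\log y\geq e^{h/2}Z/\log_2X$. So for small $c_0$ the first term is at most $e^{-hj/2}$, and $hj\gg\varepsilon\log(1/\varepsilon)\log X$.

Since $1/\log_2X\leq\varepsilon$, we also have $j\leq\varepsilon\log(1/\varepsilon)\log X$. So the second term is at most $X^{C\varepsilon\log^2(1/\varepsilon)-\theta\sqrt\varepsilon}\leq X^{-\theta\sqrt\varepsilon/2}$. Therefore $\Phi_X(\tau)\ll X^{-c\varepsilon\log(1/\varepsilon)}$ for each sign. This proves Theorem \ref{true bound}.

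\subsection{The random Euler product}
Let $M(z)=\E e^{zS}$, which is finite for all complex $z$ by Lemma \ref{moments}. For real $\kappa$ put $\Lambda(\kappa)=\log M(\kappa)$, and define a probability measure $\PP_\kappa$ by $\E_\kappa F=\E(Fe^{\kappa S})/M(\kappa)$. The $Y_p$ remain independent under $\PP_\kappa$, and $\E_\kappa S=\Lambda'(\kappa)$.

\begin{Lem}\label{tilt}
Let $\kappa\geq1$ and $V=\sqrt{\kappa\log(2\kappa)}$. Under $\PP_\kappa$, the variable $S$ has a density which is $O(V)$. If $\kappa$ is large, this density is $\gg V$ within distance $1/\kappa$ of $\Lambda'(\kappa)$, and
\begin{equation}\label{mean}
\Lambda'(\kappa)=u(\log\kappa)+\frac{bA}{\log\kappa}+O\left(\frac1{(\log\kappa)^2}\right).
\end{equation}
\end{Lem}

\begin{proof}
For $j=1,2,3$ and every $p$, \eqref{Yp} gives
\begin{equation}\label{near max}
\E_\kappa(M_p-Y_p)^j\leq\PP(Y_p=M_p)^{-1}\max_{s\geq0}s^je^{-\kappa s}\ll\kappa^{-j}.
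\end{equation}
Using this for $p\leq\kappa$, and $Y_p\ll1/p$ for $p>\kappa$, we get
\begin{equation}\label{central}
\sum_p\E_\kappa|Y_p-\E_\kappa Y_p|^j\ll\frac{\kappa^{1-j}}{\log(2\kappa)}\qquad(j=2,3).
\end{equation}
Let $t$ be real and $p>C(\kappa+|t|)$. The largest and the smallest value of $Y_p$ differ by $\asymp1/p$, and both have $\PP_\kappa$-probability $\gg1$. So $Y_p$ has variance $\gg p^{-2}$, and $|\E_\kappa e^{itY_p}|\leq\exp(-ct^2/p^2)$. It follows that $S$ has variance $\asymp V^{-2}$ under $\PP_\kappa$, and that
$$
|\E_\kappa e^{itS}|\leq\exp\left(-\frac{ct^2}{(\kappa+|t|)\log(2\kappa+2|t|)}\right)\leq\exp\left(-c\min\big(t^2/V^2,|t|^{1/2}\big)\right).
$$
Fourier inversion gives the upper bound for the density. By \eqref{central}, Lyapunov's central limit theorem applies as $\kappa\to\infty$. By the last display and dominated convergence, the density of $S$, normalized to have mean $0$ and variance $1$, tends uniformly to the Gaussian density. Since $1/\kappa=o(1/V)$, the lower bound follows.

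To prove \eqref{mean}, we use \eqref{near max} for $p\leq\kappa^{2/3}$. For $p>\kappa^{2/3}$, divide the numerator and the denominator of $\E_\kappa Y_p=\E(Y_pe^{\kappa Y_p})/\E e^{\kappa Y_p}$ by $e^{b\kappa/p}$. Then the exponentials are bounded and the denominator is $\gg1$. So \eqref{local law} and \eqref{Yp} give $\E_\kappa Y_p=g(\kappa/p)/p+O(\kappa p^{-3}+p^{-2})$. Since $M_p=b/p+O(p^{-2})$,
$$
\Lambda'(\kappa)=\sum_{p\leq\kappa}M_p+\sum_{p>\kappa^{2/3}}\frac{g(\kappa/p)-b\,\one_{p\leq\kappa}}p+O(\kappa^{-1/3}).
$$
The function $g$ is increasing, with $g(s)\ll s$ for $0\leq s\leq1$ and $b-g(s)\ll e^{-s}$ for $s\geq1$. By the prime number theorem, the second sum is
$$
\int_0^{\kappa^{1/3}}\frac{g(s)-b\,\one_{s\geq1}}{\log(\kappa/s)}\,\frac{ds}s+O\big((\log\kappa)^{-2}\big)=\frac{bA}{\log\kappa}+O\big((\log\kappa)^{-2}\big).
$$
Now \eqref{mean} follows from \eqref{Mertens}.
\end{proof}

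Let $\tau_0$ be a large constant. For $\tau\geq\tau_0$ define $\kappa$ by $\Lambda'(\kappa)=u(\tau)$. By \eqref{mean},
\begin{equation}\label{saddle}
\log\kappa=\tau-A+O(1/\tau).
\end{equation}
For $1\leq\tau<\tau_0$ take $\kappa=1$. In both cases $\kappa\asymp e^\tau$. Write $u=u(\tau)$ and $F(s)=e^{-\kappa s}\one_{s>0}$. Then
\begin{equation}\label{size}
\Phi(\tau)=M(\kappa)e^{-\kappa u}\,\E_\kappa F(S-u),\qquad \E_\kappa F(S-u)\asymp V/\kappa .
\end{equation}
The estimate follows from Lemma \ref{tilt} if $\tau\geq\tau_0$, and from $\Phi(\tau)\geq\Phi(\tau_0)>0$ otherwise.

Let $\tau\geq\tau_0$. For $\sqrt\kappa\leq s\leq\kappa$, \eqref{mean} gives
$$
\Lambda'(\kappa)-\Lambda'(s)=\frac{b\log(\kappa/s)}{\log\kappa}+O\left(\frac{1+\log^2(\kappa/s)}{(\log\kappa)^2}\right).
$$
For $0\leq s\leq\sqrt\kappa$ the left side is $O(\log\kappa)$, because $\Lambda'$ is increasing. Hence
$$
\Lambda(\kappa)-\kappa u=-\int_0^\kappa\big(\Lambda'(\kappa)-\Lambda'(s)\big)\,ds=-\frac{b\kappa}{\log\kappa}\left(1+O\left(\frac1{\log\kappa}\right)\right).
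$$
Together with \eqref{saddle} and \eqref{size}, this proves \eqref{tail}.

\subsection{The number of fields with extreme residues}
We first compute complex moments of order up to a constant times $Z$.

\begin{Prop}\label{complex}
There are a constant $\beta>0$ and a subset $\mathcal G$ of the family, whose complement has proportion $O(\exp(-cZ/\log Z))$, such that
$$
\E_X\big(\one_{\mathcal G}\,e^{zS}\big)=M(z)+O\big(Z^{-3}M(\operatorname{Re}z)\big)
$$
whenever $\operatorname{Re}z\geq0$ and $|z|\leq\beta Z$.
\end{Prop}

\begin{proof}
Put $\sigma=\operatorname{Re}z$ and
$$
y=\frac{\theta Z}{100},\qquad W=\frac y{\log y},\qquad P=S(1,y),\qquad U=S(y,x)\log y .
$$
Let $J=\lfloor c_1W\rfloor$, where $c_1\leq1$ is so small that Lemma \ref{moments} gives
\begin{equation}\label{U moment}
\E U^{2J}\leq(CJ/W)^J\leq e^{-4J}.
\end{equation}
Let $M_0=\E e^{\sigma P}$. By \eqref{Yp} we have $\max|e^{zP}|\leq C^WM_0$. By Jensen's inequality, $M(\sigma)\geq M_0\exp(\sigma\E S(y,\infty))\gg M_0$.

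Take $r=\lfloor\frac12\log_3X\rfloor$, so that $2^r\leq\sqrt{\log_2X}$. Let $0\leq i\leq2J$, and expand $U^i$ in $e^{zP}U^i$. Each term depends on the types at $O(W)$ primes, and the product of these primes is at most
$$
x^{2J}\prod_{p\leq y}p\leq e^{42y}\leq X^{\theta r}.
$$
So \eqref{transfer} gives
\begin{equation}\label{mixed}
\big|\E_X(e^{zP}U^i)-\E(e^{zP}U^i)\big|\leq C^W(C\log y)^{2J}X^{-\theta/\sqrt{\log_2X}}M_0\leq e^{-4J}M_0 .
\end{equation}
In the last step we used $W\log_2y\ll\log X(\log_3X)^2/\log_2X=o(\log X/\sqrt{\log_2X})$.

Put $z'=z/\log y$, so that $zS(1,x)=zP+z'U$. If $\beta$ is small, then $|z'|\leq J$. Considering $|U|\leq1$ and $|U|>1$ separately, we see that
$$
\Big|\one_{|U|\leq1}\,e^{z'U}-\sum_{i<2J}\frac{(z'U)^i}{i!}\Big|\leq e^JU^{2J}.
$$
We multiply by $e^{zP}$, and average over the family and over the model. By independence and \eqref{U moment} we have $\E(e^{\sigma P}U^{2J})\leq e^{-4J}M_0$, and then $\E_X(e^{\sigma P}U^{2J})\leq2e^{-4J}M_0$ by \eqref{mixed}. Applying \eqref{mixed} also to each term with $i<2J$, we get
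\begin{equation}\label{truncated}
\E_X\big(\one_{|U|\leq1}\,e^{zS(1,x)}\big)=\E\big(\one_{|U|\leq1}\,e^{zS(1,x)}\big)+O(e^{-3J}M_0).
\end{equation}
On the right side, the cost of removing the indicator is at most
$$
M_0\,\PP(|U|>1)^{1/2}\big(\E e^{2\sigma S(y,x)}\big)^{1/2}\ll M_0\exp(-2J+C\beta^2W)\leq e^{-J}M_0,
$$
by Lemma \ref{moments}, provided that $\beta$ is small.

Let $\mathcal G$ consist of the members of the family which satisfy $|U|\leq1$ and \eqref{short sum}. Its complement has proportion at most $\E_XU^{2J}+O(X^{-c})\ll e^{-4J}$, since $W=o(\log X)$. Restricting the left side of \eqref{truncated} to $\mathcal G$ costs $O(X^{-c}C^We^JM_0)=O(e^{-J}M_0)$. Thus
\begin{equation}\label{on G}
\E_X\big(\one_{\mathcal G}\,e^{zS(1,x)}\big)=\E e^{zS(1,x)}+O\big(e^{-J}M(\sigma)\big).
\end{equation}
In the model, $\E e^{zS(x,\infty)}=\prod_{p>x}(1+O(Z^2/p^2))=1+O(Z^{-3})$. On $\mathcal G$ we have $e^{zS}=e^{zS(1,x)}+O(Z^{-3}e^{\sigma S(1,x)})$ by \eqref{short sum}. The proposition follows from \eqref{on G}, applied to $z$ and to $\sigma$.
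\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove \eqref{ratio}. Let $\kappa$, $V$, $u$ and $F$ be as in \eqref{size}, and put $T=\beta Z/2$. Since $\kappa\asymp e^\tau\leq e^{-B}Z$, we have $\kappa\leq T$ if $B$ is large.

The indicator function of an interval has a continuous integrable majorant and minorant, whose Fourier transforms are supported in $[-T,T]$ and whose difference has integral $O(1/T)$. These are Selberg's functions; see \cite{Vaa}. We have $F=\int_0^\infty\kappa e^{-\kappa a}\one_{(0,a)}\,da$. Averaging Selberg's functions over $a$, we obtain $F_1\leq F\leq F_2$ with
$$
\int_\R(F_2-F_1)\ll\frac1T,\qquad F_j(s)=\frac1{2\pi}\int_{-T}^T\widehat F_j(t)e^{its}\,dt,\qquad\widehat F_j(t)\ll1 .
$$
We apply Proposition \ref{complex} with $z=\kappa+it$, $|t|\leq T$, and then the upper bound for the density in Lemma \ref{tilt}. For $j=1,2$ this gives
\begin{align*}
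M(\kappa)^{-1}\E_X\big(\one_{\mathcal G}\,e^{\kappa S}F_j(S-u)\big)&=\E_\kappa F_j(S-u)+O(Z^{-2})\\
&=\E_\kappa F(S-u)+O(V/Z).
\end{align*}
Hence the same estimate holds with $F$ in place of $F_j$ on the left. Since $e^{\kappa S}F(S-u)=e^{\kappa u}\one_{S>u}$, we conclude from \eqref{size} that
$$
\PP_X\big(\mathcal G\cap\{S>u\}\big)=\Phi(\tau)\big(1+O(\kappa/Z)\big).
$$
Finally, \eqref{tail} gives $\Phi(\tau)\geq\Phi(\log Z-B)\geq\exp(-Ce^{-B}Z/\log Z)$. So for large $B$ the complement of $\mathcal G$ has proportion $O(\Phi(\tau)/Z)$. This proves \eqref{ratio}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
Part (1) is the case $\tau=\log_2X$ of Theorem \ref{main}. For part (2), let $B'$ be a large constant. At $\tau=\log Z-B'$, Theorem \ref{main} gives at least $X\exp(-Ce^{-B'}Z/\log_2X)$ exceptions. At $\tau=\log Z+B'$, Theorem \ref{true bound} with $\varepsilon=B'/\log_2X$ gives at most $X\exp(-cB'Z/\log_2X)$ exceptions. It suffices to choose $B'$ with $Ce^{-B'}<c'<cB'$.
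\end{proof}

\end{document}
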